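# Darboux Coordinates for Hamiltonian Operators in Several Space Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Darboux theorem is proved for scalar Hamiltonian differential operators of any order, in any number of space variables, whose principal symbol is not a power of a linear form. This condition cannot be dropped in any odd order $N\ge3$. The theorem is also proved for matrix operators of odd order $N\ge 3$ with generic symbol in at least three space variables.

---

Let $x=(x^1,\dots,x^p)$ be space variables and $u=(u^1,\dots,u^q)$ fields. Let $\mathcal A$ be the algebra of germs, at a fixed point of the infinite jet space, of smooth functions of $x$ and finitely many derivatives $u_I$. Denote the total derivatives by $D_i$, and consider a skew-adjoint $q\times q$ operator together with its principal symbol,
$$H=\sum_{|I|\le N}H_ID^I,\qquad \sigma(\lambda)=\sum_{|I|=N}H_I\lambda^I .$$
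Let $H'[v]$ be the derivative of the coefficients of $H$ along the evolutionary vector field with characteristic $v$. The operator $H$ is *Hamiltonian* if the bracket $\{F,G\}=\int\frac{\delta F}{\delta u}\cdot H\frac{\delta G}{\delta u}\,dx$ satisfies the Jacobi identity. Equivalently [7,14],
$$\int\beta\cdot H'[H\gamma]\alpha\,dx+\text{c.p.}=0\qquad\text{for all }\alpha,\beta,\gamma, \tag{1}$$
where c.p. stands for the two cyclic permutations.

The admissible changes of variables are the point transformations of $(x,u)$ and, for $q=1$, the contact transformations, subject to $J=\det(D_i\tilde x^j)\neq0$. Such a change multiplies the contact form $\zeta=du-u_i\,dx^i$ by an invertible matrix $\rho$, and replaces $H$ by $\tilde H=\rho\circ H\circ J\rho^{T}$. Every skew-adjoint operator whose coefficients depend on $x$ alone is Hamiltonian. Variables in which $H$ has this form are called *Darboux coordinates*.

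Which Hamiltonian operators have Darboux coordinates? The question was studied by Astashov and Vinogradov [1] and by Olver [14], and the known answers are largely negative.

(i) For $p=q=1$ such coordinates exist, at generic points, in order one [1,14]. In every higher order there are operators without them, for instance
$$D^3+2uD+u_x,\qquad D^2\circ(u^{-1}D)^{N-3}\circ D\quad(N=5,7,\dots). \tag{2}$$
The second family is due to De Sole, Kac and Wakimoto [6], who continued the low-order classifications of [1,4,14].

(ii) For $p\ge2$ the normal form results known to us concern operators of order at most one and their formal deformations. Dubrovin and Novikov [8] found an obstruction to constant form for brackets of hydrodynamic type. It vanishes in Mokhov's nonsingular case [13], but not in general [9]. Getzler's formal Darboux theorem for $p=1$ [11] fails already for $p=2$, $q=1$, by work of Carlet, Casati and Shadrin [2,3].

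Nevertheless, in higher order the presence of several variables forces rigidity.

**Theorem 1.** *Let $H$ be a scalar Hamiltonian operator whose symbol at the base point is not a constant multiple of a power of a linear form. Then a contact transformation brings $H$ to Darboux coordinates near this point.*

**Theorem 2.** *Let $H$ be Hamiltonian, with $q\ge2$ and $N\ge3$. Suppose that at the base point the common zeros of $\Delta=\det\sigma$ and its gradient have codimension at least three in $\mathbb C^p$. Then a point transformation brings $H$ to Darboux coordinates near this point.*

*Remark.* No homogeneity or polynomiality of the coefficients is assumed. In both theorems $N$ is odd and at least three, since for even $N$ the symbol is skew-symmetric and $\Delta$ is zero or a square. Both hypotheses are open and invariant under changes of variables. The second holds for a generic symbol when $p\ge3$, by Bertini's theorem, because symmetric matrices of corank at least two have codimension three.

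The plan of the proof parallels that of Kupershmidt and Stoyanov [12]. They collect the unknown coefficients of a Poisson structure into a generating function of two arguments, so that the Jacobi identity becomes a cyclic functional equation in three. They solve it starting from the first nonzero coefficient, find that all solutions have the form $f(u)g(v)-f(v)g(u)$, and integrate from infinitesimal data. We do the same with the derivative of $H$ along the fields. For $p=q=1$, the linear equation (5) below was already used in [6] to estimate the level of an operator.

Define a skew-symmetric bidifferential operator $c$ by
$$\int v\cdot c(\alpha,\beta)\,dx=\int\beta\cdot H'[v]\alpha\,dx .$$
The coordinates are Darboux exactly when $c=0$. Integration by parts turns (1) into
$$H'[H\alpha]\beta-H'[H\beta]\alpha=Hc(\alpha,\beta). \tag{3}$$

We use odd variables, as in [11,14]. Consider the exterior algebra over $\mathcal A$ generated by the $dx^i$ and by the components of vectors $\theta_I=D^I\theta$. Let $Q$ be the odd derivation which commutes with the $D_i$, kills $x$ and $dx$, and satisfies
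$$Qu=H\theta,\qquad Q\theta=-\tfrac12c(\theta,\theta).$$
By (3), $Q^2u=0$, and therefore $H(Q^2\theta)=0$. Since $\det\sigma\ne0$, comparison of the highest derivatives shows that $H$ is injective on expressions of positive degree in $\theta$. Hence $Q^2=0$. By the same injectivity, $Q\theta$ is determined by the condition $Q^2u=0$.

Put $d=dx^i\wedge D_i+Q$. Then $d^2=0$, and $d$ extends the usual exterior derivative if $\zeta_I=D^I\zeta$ is identified with $D^IH\theta$. The components of the $\zeta_I$ are linearly independent even modulo the $\theta_K$ with $|K|<N$.

Under a change of variables put $\tilde\theta=\phi\theta$, where $\phi=(J\rho^T)^{-1}$, so that $\tilde\zeta=\tilde H\tilde\theta$. Write the same differential as $d=d\tilde x^j\wedge\tilde D_j+\tilde Q$. By the uniqueness just noted, $\tilde Q$ is the derivation attached to $\tilde H$. Thus
$$\tilde Q\tilde\theta=\phi\,Q\theta+Q\phi\wedge\theta-Q\tilde x^j\wedge\tilde\theta_j . \tag{4}$$

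Now let $c(\alpha,\beta)=\sum c_{IK}(D^I\alpha,D^K\beta)$ be nonzero. Its *level* $m$ is the largest value of $|I|+|K|$ that occurs. Introduce the generating polynomial
$$t(\lambda,\mu;\alpha,\beta)=\sum_{|I|+|K|=m}c_{IK}(\alpha,\beta)\,\lambda^I\mu^K .$$
It changes sign when $(\lambda,\alpha)$ and $(\mu,\beta)$ are exchanged. For $q=1$ we write simply $t(\lambda,\mu)$. Throughout, $\nu=-\lambda-\mu$. The terms of highest order in (1) give
$$\sigma(\nu)\gamma\cdot t(\lambda,\mu;\alpha,\beta)+\text{c.p.}=0, \tag{5}$$
where the pairs $(\lambda,\alpha)$, $(\mu,\beta)$, $(\nu,\gamma)$ are permuted. In $H'[v]\alpha$ at most $N$ derivatives fall on $\alpha$, so
$$t\ \text{ vanishes to order at least } m-N \text{ on } \nu=0. \tag{6}$$

Finally, let $q=1$. The identity $Q^2\theta=0$ expresses $c(c(\alpha,\beta),\gamma)+\text{c.p.}$ through the terms $c'[H\gamma](\alpha,\beta)$ and their permutations. Each of these has total order at most $m$ in two of its arguments. The part of total order $2m$ therefore gives
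$$t(\lambda,\mu)\,t(\lambda+\mu,\kappa)+\text{c.p.}\equiv0. \tag{7}$$
Here $\lambda,\mu,\kappa$ are independent, and the congruence is modulo monomials of degree at least $m$ in one of them.

These conditions hold at every point of the jet space. We solve them at a single point, over $\mathbb C$. Until we return to operators, $x,y,z$ denote auxiliary scalar variables.

**Theorem 1a.** *Let $\sigma$ be a form of odd degree $N$ which is not a multiple of a power of a linear form. The skew-symmetric homogeneous solutions of* (5), (6), (7) *are*
$$a\bigl(\sigma(\lambda)-\sigma(\mu)\bigr),\qquad \sigma(\lambda)b(\mu)-\sigma(\mu)b(\lambda),\qquad B\bigl(\sigma(\lambda)\lambda-\sigma(\mu)\mu,\ \lambda+\mu\bigr), \tag{8}$$
*where $a$ is a constant, $b$ a linear form and $B$ a symmetric bilinear form.*

Call a skew-symmetric form of degree $m$ *marginal* if each of its monomials has degree at most one in $\lambda$ or in $\mu$. Such a form can be written as
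$$s(\lambda,\mu)=a(\lambda)-a(\mu)+b(\lambda)\cdot\mu-b(\mu)\cdot\lambda, \tag{9}$$
with $a$ of degree $m$ and $b$ a vector of forms of degree $m-1$. For any skew-symmetric $t$ of degree $m$,
$$\begin{aligned}&s(\lambda,\mu)t(\lambda+\mu,\kappa)+t(\lambda,\mu)s(\lambda+\mu,\kappa)\\&\qquad\equiv(b(\lambda)\cdot\mu)\,t(\mu,\kappa)-(b(\mu)\cdot\lambda)\,t(\lambda,\kappa)-\bigl(b(\kappa)\cdot(\lambda+\mu)\bigr)t(\lambda,\mu),\end{aligned}$$
and the cyclic sum of the right side is zero. Hence *adding a marginal form does not affect* (7). The forms (8) are marginal, and they satisfy (5) and (6) by direct substitution. The converse needs four lemmas.

**Lemma 1.** *For $\sigma$ as in Theorem* 1a, *every marginal solution of* (5) *and* (6) *is of the form* (8).

Write $t$ as in (9). We first show that $\sigma$ divides $a(\lambda)=t(\lambda,0)$. Let $f$ be an irreducible factor of $\sigma$, of multiplicity $k$. There is a zero $\xi$ of $\sigma$ such that $f(\lambda)$ does not divide $\sigma(\lambda+y\xi)$. Otherwise the cone $f=0$ would be invariant under translation by the span of all zeros of $\sigma$, and these zeros would form a hyperplane. By (5), $\sigma(\lambda)$ divides $\sigma(\lambda+y\xi)\,t(\lambda,y\xi)$. So $f^k$ divides $t(\lambda,y\xi)$, and hence $a$.

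If $m\le2$, it follows that $a=0$ and that $t$ is bilinear. Then (5) reads $(\sigma(\lambda)+\sigma(\mu)+\sigma(\nu))\,t=0$, so $t=0$.

Let $m\ge3$. Put $A=a/\sigma$ and $\mathbf b=b/\sigma$, and divide (5) by $\sigma(\lambda)\sigma(\nu)$. By (6), the term $\sigma(\mu)t(\nu,\lambda)$ is $O(\mu^m)$. Hence, for generic $\lambda$,
$$A(\lambda)-A(\nu)+\bigl(\mathbf b(\lambda)-\mathbf b(\nu)\bigr)\cdot\mu=O(\mu^{m-1}).$$

If $m$ is even, then $A$ is odd and $\mathbf b$ is even. The terms of order zero in $\mu$ give $A=0$, and those of order two give $\partial_i\mathbf b_j+\partial_j\mathbf b_i=0$. So $\mathbf b$ is affine, and being even it is constant. This is the second form in (8).

If $m$ is odd, then $A$ is an even polynomial, and the terms of order one give $2\mathbf b=\nabla A$. For $m\ge5$ the terms of order three give $(\frac14-\frac16)(\mu\cdot\partial)^3A=0$. For $m=3$ we have $\deg A\le0$. Thus $A$ is constant or quadratic, which gives the first and third forms. This proves Lemma 1.

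**Lemma 2.** *Let $p=1$, and let $t$ be a solution of* (7) *which is not marginal. Then $m$ is odd, $m\ge5$, and*
$$(x+y)\,t(x,y)=x^{m-1}P(x,y)-y^{m-1}P(y,x),$$
*where $P$ is quadratic and $P(1,-1)\ne0$.*

This statement was suggested by the theorem of Day and Zelenko [5] on maximality of class for rank two distributions. We prove it directly.

By skew-symmetry $m\ge5$. Let $k$ be least such that $(x+y)^kt$ lies in the ideal $(x^{m-1},y^{m-1})$. Then $1\le k\le m-4$, since a skew-symmetric form of degree $2m-4$ has no middle term. Write
$$(x+y)^kt=x^{m-1}P(x,y)-y^{m-1}P(y,x),\qquad\deg P=k+1.$$
Minimality gives $P(1,-1)\neq0$, and setting $y=-x$ shows that $m+k$ is even. It remains to exclude $k\ge2$.

After adding a multiple of $x^{m-1}y-xy^{m-1}$ to $t$, we may assume that $x$ divides $P$. Then $(x+y)^kt\in(x^m,y^m)$. Write
$$(s+z)^{k-2}\,t(s,z)=\sum_i\gamma_i\,s^iz^{m+k-2-i},$$
and multiply (7) by $(x+y+z)^{k-2}$. The terms with $i\ge k$ or $i\le k-2$ are congruent to zero, which leaves
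$$\gamma_{k-1}\bigl[(x+y)^{k-1}t(x,y)\,z^{m-1}+\text{c.p.}\bigr]\equiv0 .$$
The monomial $x^{m-2}y^{k+1}z^{m-1}$ occurs only in the first summand, with coefficient $\pm P(1,-1)$. Hence $\gamma_{k-1}=0$.

On the other hand, for $i<m$ the $\gamma_i$ are the Taylor coefficients of $-P(1,s)/(1+s)^2$. This function has a double pole, and its polynomial part has degree at most $k-2$. So $(-1)^i\gamma_i$ is a nonconstant affine function of $i$ for $k-1\le i\le m-1$. By skew-symmetry it vanishes at $i=(m+k-2)/2$, so it cannot vanish at $k-1$. This proves Lemma 2.

For $p=2$ write $\lambda=(x,x')$, $\mu=(y,y')$, $\kappa=(z,z')$. Call $t$ *graded* if it is also homogeneous in the pair $x,y$.

**Lemma 3.** *Let $t$ be a graded solution of* (7), *of degree $n$ in $x,y$ and of degree $j\ge1$ in $x'$. Write the coefficient of $x'^j$ as $y'^{\,m-n-j}G(x,y)$, with $G=\sum g_ix^iy^{n-i}$. Then $g_i=0$ for $0<i<m-2j$. If $j\ge2$ and $m>2j$, then also $g_0g_{m-2j}=0$.*

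The coefficient of $x'^{2j}$ in (7) shows that
$$G(x,y)G(x+y,z)-G(x,z)G(x+z,y)$$
contains no monomial $x^ay^bz^c$ with $a<m-2j$ and $b,c<n+j$. Let $i$ be the first positive index with $g_i\ne0$, if there is one. The coefficient of $x^iy^nz^{n-i}$ is $g_i(g_0+g_i)-g_0g_i=g_i^2$. The coefficient of $x^{i-1}y^{n+1}z^{n-i}$ is $ig_0g_i$. Both assertions follow.

**Lemma 4.** *Let $p=2$, and let $t$ be a solution of* (7) *which is not marginal. Then $t(x\xi,y\xi)$ is not marginal for generic $\xi$.*

Suppose the contrary, and delete the marginal monomials of $t$. What remains is a nonzero solution of (7), without marginal monomials, which vanishes whenever $\lambda$ and $\mu$ are proportional. Such solutions form a closed $GL_2$-invariant cone. By Borel's fixed point theorem the cone contains a nonzero graded element invariant under $(x',y')\mapsto(x'+sx,\,y'+sy)$. This element has the form
$$t=(x'y-xy')^j\,g(x,y),\qquad j\ge1,\quad \deg g=M=m-2j,$$
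with $g$ symmetric or skew-symmetric.

By Lemma 3, only $x^M$ and $y^M$ can occur in $g$. If $j=1$, then $t$ is marginal, hence zero. If $j\ge2$ and $M>0$, then $g_0g_M=0$ and $g_M=\pm g_0$, so again $t=0$.

If $j\ge2$ and $M=0$, the left side of (7) is a nonzero multiple of $w_1^j(w_2-w_3)^j+\text{c.p.}$ Here $w_1,w_2,w_3$ are the algebraically independent determinants of the pairs $(\lambda,\mu)$, $(\mu,\kappa)$, $(\kappa,\lambda)$. The term $w_1^jw_2^{j-1}w_3$ does not cancel, and its degrees $j+1$, $2j-1$, $j$ are all less than $m=2j$. This contradiction proves Lemma 4.

We can now prove Theorem 1a. By Lemma 1 it suffices to show that a solution $t$ is marginal. Suppose that it is not. Restricting to a generic plane, we may assume $p=2$. Take for $x'$ a linear factor of $\sigma$ of least multiplicity $e$, so that
$$\sigma=\sigma_0+(\text{terms of higher degree in }x'),\qquad\sigma_0=x^kx'^e,\quad k>e\ge1 .$$

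Add a solution (8) to $t$ so as to make its order of vanishing in $x',y'$ as large as possible. The lowest part of $t$ in these variables solves (5)–(7) for $\sigma_0$. If this part were marginal, Lemma 1 would express it by (8) for $\sigma_0$, and subtracting the corresponding solution for $\sigma$ would raise the order. We may therefore assume that $\sigma=\sigma_0$, and that $t$ is graded and not marginal.

Let $\tau(x,y)=t(x\xi,y\xi)$ for generic $\xi$. By Lemma 4, Lemma 2 applies to $\tau$. In particular $m$ is odd. We claim that
$$m\le N,\quad\text{and if } m=N \text{ then } \tau \text{ does not contain } x^{m-1}y. \tag{10}$$

Indeed, let $r=m-N\ge0$ and $z=-x-y$. By (5) and (6), $z^m$ divides $x^N\tau(y,z)+y^N\tau(z,x)$. Substituting the formula of Lemma 2, we find that $z^{m-1}$ divides
$$x^rP(x,z)-y^rP(y,z).$$
This form has degree $r+2\le m-1$ and is skew-symmetric in $x,y$, so it is zero. If $r>0$, then $y+z$ divides $P(y,z)$, contrary to $P(1,-1)\ne0$. If $r=0$, then $P(x,z)$ is a combination of $x(x+z)$ and $z^2$, which gives the second half of (10).

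Next, (5) says that $\sigma(\nu)t\in(\sigma(\lambda),\sigma(\mu))$. The polynomial $\sigma(\nu)$ is not a zero divisor modulo $(x^k,y'^e)$ or modulo $(x'^e,y^k)$. Hence
$$t\in(x^k,y'^e)\cap(x'^e,y^k)=\bigl(\sigma(\lambda),\ \sigma(\mu),\ x^ky^k,\ x'^ey'^e\bigr).$$
Since $m\le N<2k$, we can subtract a multiple of $\sigma(\lambda)-\sigma(\mu)$ and assume that $(x'y')^e$ divides $t$. Every monomial of $t$ then has positive degree in $\mu$, and at most one has degree one. If $m=N$, this monomial is absent by (10), so all monomials have degree at least two in each of $\lambda$ and $\mu$.

Take $n$, $j$ and $G$ as in Lemma 3. Since $m-n\ge j+e$, we have $k-n\ge j+N-m$. The polynomial $x'+y'$ is not a zero divisor modulo $(x^k,y^k)$, so (5) gives $(x+y)^kG\in(x^k,y^k)$. That is,
$$\sum_i\binom{k}{s-i}g_i=0\qquad(n<s<k).$$

All minors of this system are positive. Indeed, by the lattice path lemma [10], the minor with columns $i_1<i_2<\cdots$ and rows $s_1<s_2<\cdots$ counts the nonintersecting families of paths from $i_a$ to $s_a$ with $k$ steps, each equal to $0$ or $1$. One such family is obtained by taking all the unit steps first. It follows that $G$ has at least $k-n\ge j+N-m$ nonzero coefficients.

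The monomial of $t$ belonging to $g_i$ has degree $m-j-i$ in $\mu$. By Lemma 3, this degree is at most $j$ unless $i=0$.

If $m<N$, then $G$ has at most $j+1$ terms, while $N-m\ge2$. This is a contradiction.

If $m=N$, only the degrees $2,\dots,j$ and the index $i=0$ are available, and $j$ terms are required. So all of them occur, and $m>2j$. The monomial belonging to $g_0$ has degree $j$ in $\lambda$, so $j\ge2$. Then $g_0g_{m-2j}\ne0$, contrary to Lemma 3. Theorem 1a is proved.

For matrix operators, the stronger hypothesis on the symbol makes (7) unnecessary.

**Theorem 2a.** *Let $\sigma$ be as in Theorem* 2, *and let $t\ne0$ satisfy* (5) *and* (6). *Then $m=N$ or $m=N+1$, and*
$$t(\lambda,\mu;\alpha,\beta)=A(\lambda;\sigma(\lambda)\alpha,\beta)+\bigl(b(\sigma(\lambda)\alpha)\cdot\mu\bigr)\beta-\bigl[(\lambda,\alpha)\leftrightarrow(\mu,\beta)\bigr],$$
*with $A$ polynomial in $\lambda$ and $b:\mathbb C^q\to\mathbb C^p$ linear. If $m=N+1$, then $b\ne0$. If $m=N$, then $b=0$, $A$ does not depend on $\lambda$, and $w\cdot A(v,\beta)$ is symmetric in $v,w$.*

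The cone $Z=\{\Delta=0\}$ is reduced, and it is normal by Serre's criterion. At its smooth points $\ker\sigma(\lambda)$ is a line. We use two consequences.

First, a polynomial matrix $T(\lambda)$ that kills these lines has the form $T_1(\lambda)\sigma(\lambda)$. Indeed, $T\operatorname{adj}\sigma$ vanishes on $Z$ and so is divisible by $\Delta$.

Second, a matrix of linear forms that preserves these lines is scalar. Its eigenvalue on them is regular on $Z$ by normality and homogeneous of degree one, hence a linear form. The difference between the matrix and this scalar is a multiple of $\sigma$, hence zero.

Let $t_{a,m-a}$ be the part of $t$ of degree $a$ in $\lambda$, and put $m'=\max(m,N)$. Fix a smooth point $\lambda\in Z$ and $\alpha\in\ker\sigma(\lambda)$. By (5) and (6),
$$\sigma(\lambda+\mu)\,t(\lambda,\mu;\alpha,\beta)=O(\mu^{m'}).$$
Since $\Delta(\lambda+\mu)$ vanishes only to first order in $\mu$, we get $t(\lambda,\mu;\alpha,\beta)=O(\mu^{m'-1})$. Moreover, the term of order $m'-1$ lies in $\ker\sigma(\lambda)$.

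If $m<N$, the first consequence and skew-symmetry now give $t=0$. So $m\ge N$. For $a\ge2$ the part $t_{a,m-a}$ depends on $\alpha$ polynomially through $\sigma(\lambda)\alpha$, and in particular $t_{2,m-2}=0$. By the second consequence, $t_{1,m-1}$ acts on $\alpha$ as a scalar. Using skew-symmetry, we obtain
$$t=A(\lambda;v,\beta)+(b(\lambda;v)\cdot\mu)\beta+O(\mu^3),\qquad v=\sigma(\lambda)\alpha,$$
with polynomial $A$ and $b$.

For $\lambda\notin Z$ and small $\mu$, the vectors $v$ and $w=\sigma(\nu)\gamma$ in (5) are arbitrary. Put $f(\lambda)=w\cdot A(\lambda;v,\beta)$. At $\mu=0$ equation (5) gives $f(\lambda)=v\cdot A(-\lambda;w,\beta)$, and it then becomes
$$f(\lambda+\mu)-f(\lambda)=(w\cdot\beta)\,b(\lambda;v)\cdot\mu-(v\cdot\beta)\,b(\nu;w)\cdot\mu+O(\mu^3).$$

Given $v$, choose $\beta$ and $w$ with $v\cdot\beta=0$ and $w\cdot\beta=1$. This is possible because $q\ge2$. Then $f$ is affine with gradient $b(\lambda;v)$, so $b$ does not depend on $\lambda$. By homogeneity, $b=0$ unless $m=N+1$. If $b=0$, the same equation shows that $A$ is constant, hence zero unless $m=N$.

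The sum of the parts of $t$ of degree at least two in both arguments has the form $S(\lambda,\mu;\sigma(\lambda)\alpha,\sigma(\mu)\beta)$, with $S$ polynomial of degree $m-2N$. It vanishes if $m\le N+1$. If $m>N+1$, it is the whole of $t$, and by (6) the polynomial $S$ vanishes on $\nu=0$ to an order exceeding its degree. This is impossible for $t\neq0$, and Theorem 2a is proved.

We now integrate these descriptions, proving Theorems 1 and 2 together. Suppose $c\ne0$. By Theorems 1a and 2a, $N\le m\le N+2$. The coefficients $a,b,B,A$ are determined linearly by $t$, so they are real and smooth near the base point. It suffices to lower the level by a change of variables, because a level below $N$ forces $c=0$.

Let first $m>N$. The form of $t$ shows that
$$d\theta=\omega^i\wedge\theta_i+\psi\wedge\theta+c_1, \tag{11}$$
where $\psi$ is a matrix of combinations of the $\zeta_I$, and $c_1$ is quadratic in the $\theta_I$, of total order at most $m-1$. Each $\omega^i-dx^i$ is a combination of the $\zeta_j=D_j\zeta$ if $m=N+2$, and of the components of $\zeta$ if $m=N+1$.

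Let $\mathcal I$ be the ideal generated by the $\theta_I$ with $|I|\le m-2$. For such $I$ the form $D^Ic_1$ has total order at most $2m-3$, so it lies in $\mathcal I$. Applying $D^I$ to (11) therefore gives
$$d\theta_I\equiv\omega^i\wedge D_i\theta_I\pmod{\mathcal I}.$$
In particular $d\mathcal I\subset\mathcal I+(\omega)$. Choose a linear form $\ell$ with constant coefficients that does not divide $\det\sigma$, and put $\eta_i=\ell(D)^{m-2}\theta_i$. Applying $d$ once more, we get
$$d\omega^i\wedge\eta_i\equiv0\pmod{\mathcal I+(\omega)}. \tag{12}$$

The components of the $\eta_i$ and of the $\zeta_I$ with $|I|\ge m-N-1$ are linearly independent modulo $\mathcal I+(\omega)$. Indeed, the highest terms of a relation would give $R(\lambda)\sigma(\lambda)=\ell(\lambda)^{m-2}L(\lambda)$, with $R$ and $L$ rows of forms of degree at most one. Then $\ell^{m-2}$ divides $R$, and since $m-2\ge2$ we have $R=L=0$.

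Modulo the $\omega^j$, each $d\omega^i$ is quadratic in the $\zeta_I$. So (12) shows that the Pfaffian system $\{\omega^i,\zeta\}$ is integrable if $m=N+2$, and that $\{\omega^i\}$ is integrable if $m=N+1$. These systems involve finitely many variables, and the Frobenius theorem applies.

If $m=N+2$, then $q=1$. Label $p+1$ independent first integrals as $\tilde x^j,\tilde u$, in such a way that $J\ne0$. Put $\tilde u_j=\tilde D_j\tilde u$. The form $d\tilde u-\tilde u_j\,d\tilde x^j$ belongs to the system and kills the $D_i$, so it equals $\rho\zeta$ with $\rho\ne0$. Comparing the two expressions for $\zeta\wedge(d\zeta)^p$, we see that $(\tilde x,\tilde u,\tilde u_j)$ are independent functions of $(x,u,u_i)$. They define a contact transformation.

If $m=N+1$, the first integrals $\tilde x^j$ are functions of $(x,u)$ with $J\neq0$. We complete them to a point transformation.

Now $\omega^i\wedge\theta_i$ equals $d\tilde x^j\wedge\tilde D_j\theta$ in the second case. In the first it differs from this by multiples of the $\zeta\wedge\theta_i$, which have order $m-1$. By (11), every term of $\tilde Q\tilde\theta$ of order at least $m$ thus contains an undifferentiated $\tilde\theta$. But by Theorems 1a and 2a, a nonzero generating polynomial of degree greater than $N$ has a term of positive degree in both arguments. The new level is therefore less than $m$.

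Let finally $m=N$. Then
$$Q\theta=\psi\wedge\theta+c_1,\qquad\psi_a^{\,b}=\Gamma^b_{ac}\,\zeta^c,\qquad\Gamma^b_{ac}=\Gamma^b_{ca},$$
with $c_1$ of total order less than $N$. Consider the identity
$$0=Q^2\theta=(Q\psi-\psi\wedge\psi)\wedge\theta-\psi\wedge c_1+Qc_1 .$$
The last two summands contain no monomial with two factors $\theta_I$ of order at least $N$. The form $Q\psi-\psi\wedge\psi$ is quadratic in the $\zeta_I$, which are independent modulo the $\theta_K$ with $|K|<N$. Hence $Q\psi=\psi\wedge\psi$.

The terms $\zeta_I\wedge\zeta$ with $I\ne0$ in this equation show that $\Gamma$ depends only on $(x,u)$. The remaining terms show that, for each $x$, it is a flat torsion-free connection in the variables $u$. Choose affine coordinates $\tilde u(x,u)$ for it, and keep $\tilde x=x$. By (4), $\psi$ transforms as a connection form, so $\tilde\psi=0$ and the level drops below $N$. This completes the proof of Theorems 1 and 2.

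**Corollary 1.** *Under the hypotheses of Theorem* 1 *or* 2, *Darboux coordinates are unique up to the changes $\tilde x=\tilde x(x)$, $\tilde u=\rho(x)u+b(x)$. The local classification of these Hamiltonian operators is therefore the same as that of linear skew-adjoint operators with such symbols.*

Indeed, if $c=\tilde c=0$, then (4) gives $Q\tilde x^j\wedge\tilde\theta_j=Q\phi\wedge\theta$. The forms $Q\tilde x^j$ and $Q\phi$ are combinations of the $\zeta_I$, which are independent of $\theta$ and the $\theta_i$. So they vanish, and $\tilde x$ and $\rho$ depend only on $x$.

**Corollary 2.** *Let $H_1$ satisfy the hypothesis of Theorem* 1, *and let $H_2$ be a compatible Hamiltonian operator of the same or lower order. Then Darboux coordinates for $H_1$ are Darboux coordinates for $H_2$.*

Work in Darboux coordinates for $H_1$. The operator $H_\varepsilon=H_1+\varepsilon H_2$ has $c=\varepsilon c_2$ and symbol $\sigma=\sigma_1+\varepsilon\sigma_2$, where $\sigma_2$ is the part of order $N$. Suppose $c_2\ne0$, and pass to an open set where its generating polynomial is nonzero. By (8), the part of this polynomial of lowest degree in $\mu$ is divisible by $\sigma_1+\varepsilon\sigma_2$ for all small $\varepsilon\neq0$. Hence $\sigma_2=f\sigma_1$ for a function $f$.

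At fixed $\nu$, the part of $t$ of degree $N$ in $\lambda$ is $\sum_{|I|=m-N}\nu^I\,\partial\sigma/\partial u_I$, which is now a multiple of $\sigma$. For the second and third forms in (8), this part is congruent modulo $\sigma$ to $b(\lambda)\,\partial_\nu\sigma$ and to $B(\lambda,\nu)\,\partial_\nu\sigma$. For generic $\nu$, divisibility of these by $\sigma$ would make $\sigma$ a power of a linear form. So $m=N$, $f=f(x,u)$ and $f_u\ne0$.

The last step of the proof above brings $H_\varepsilon$ to Darboux coordinates by a change of $u$ alone. By (4), $c_2(\theta,\theta)$ is then a function multiple of $H_\varepsilon\theta\wedge\theta$. For two values of the parameter it follows that $H_{\varepsilon'}-gH_\varepsilon$ has order zero, where $g=(1+\varepsilon'f)/(1+\varepsilon f)$. By skew-adjointness $[g,H_\varepsilon]$ has order zero, so $D_ig\,\partial\sigma/\partial\lambda_i=0$. Differentiating in $u_i$ gives $g_u=0$, which contradicts $f_u\neq0$.

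It remains to see that the hypothesis of Theorem 1 is needed. Regard the operators (2) as operators in $p$ variables, with $D=D_1$. If $H$ has Darboux coordinates, then by (4) the form $Q\theta$ lies in the ideal of the $\zeta_I$. Hence $c(\alpha,\beta)=0$ whenever $H\alpha=H\beta=0$ along a given function $u(x)$. For the operators (2), with $\partial=u^{-1}D$, one finds respectively
$$c=\beta D\alpha-\alpha D\beta,\qquad c=\sum_{i=1}^{N-3}\pm\,(\partial^iD\beta)(\partial^{N-2-i}D\alpha).$$
These expressions are nonzero and involve only derivatives of order less than $N$, which can be prescribed freely for solutions of $H\alpha=0$. So the operators (2) have no Darboux coordinates.

Thus, in each odd order $N\ge3$, the Darboux theorem holds for all scalar operators with a given nonzero symbol at a point exactly when that symbol is not a power of a linear form. We have not classified the scalar operators with such exceptional symbols, nor the matrix operators outside Theorem 2.

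## References

[1] A. M. Astashov and A. M. Vinogradov, *On the structure of Hamiltonian operators in the field theory*, J. Geom. Phys. **3** (1986), 263–287.

[2] G. Carlet, M. Casati and S. Shadrin, *Poisson cohomology of scalar multidimensional Dubrovin–Novikov brackets*, J. Geom. Phys. **114** (2017), 404–419.

[3] G. Carlet, M. Casati and S. Shadrin, *Normal forms of dispersive scalar Poisson brackets with two independent variables*, Lett. Math. Phys. **108** (2018), 2229–2253.

[4] D. B. Cooke, *Classification results and the Darboux theorem for low-order Hamiltonian operators*, J. Math. Phys. **32** (1991), 109–119.

[5] N. Day and I. Zelenko, *Canonical frames for bracket generating rank 2 distributions which are not Goursat*, arXiv:2508.09307.

[6] A. De Sole, V. G. Kac and M. Wakimoto, *On classification of Poisson vertex algebras*, Transform. Groups **15** (2010), 883–907.

[7] I. Dorfman, *Dirac Structures and Integrability of Nonlinear Evolution Equations*, Wiley, 1993.

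[8] B. A. Dubrovin and S. P. Novikov, *On Poisson brackets of hydrodynamic type*, Soviet Math. Dokl. **30** (1984), 651–654.

[9] E. V. Ferapontov, P. Lorenzoni and A. Savoldi, *Hamiltonian operators of Dubrovin–Novikov type in 2D*, Lett. Math. Phys. **105** (2015), 341–377.

[10] I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. **58** (1985), 300–321.

[11] E. Getzler, *A Darboux theorem for Hamiltonian operators in the formal calculus of variations*, Duke Math. J. **111** (2002), 535–560.

[12] B. A. Kupershmidt and O. S. Stoyanov, *Classification of all Poisson-Lie structures on an infinite-dimensional jet group*, arXiv:q-alg/9506007.

[13] O. I. Mokhov, *The classification of nonsingular multidimensional Dubrovin–Novikov brackets*, Funct. Anal. Appl. **42** (2008), 33–44.

[14] P. J. Olver, *Darboux' theorem for Hamiltonian differential operators*, J. Differential Equations **71** (1988), 10–33.
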